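\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}
\title[Reverse Lieb--Thirring inequalities]{Optimal constants in reverse Lieb--Thirring inequalities on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34L15, 34L40, 35Q53}
\keywords{Lieb--Thirring inequality, Sturm's theorem, Darboux transformation, multi-solitons.}

\begin{abstract}
We study the best constant in the inequality $\int V^{\gamma+1/2}\leq S_\gamma\sum|E_j|^\gamma$ for the negative eigenvalues of $-\partial_x^2-V$, $V\geq0$. It has been known only for $\gamma=1/2$. We determine it for $0<\gamma\leq1/8$: it is attained by a potential with a single bound state and equals the minimum of an explicit functional. For $1/8<\gamma<1/2$ we obtain explicit bounds only. For reflectionless potentials we find the best constant for every $\gamma\in(0,1/2]\cup[3/2,\infty)$. This proves the numerical observation that interactions of KdV solitons never raise the higher moments of the wave field.
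\end{abstract}
\maketitle

\section{Introduction}

Let $-\kappa_1^2<-\kappa_2^2<\dots$ be the negative eigenvalues of $-\partial_x^2-V$ on the line, where $V\geq0$. The \emph{Lieb--Thirring inequality} \cite{LT} bounds $\sum\kappa_j^{2\gamma}$ from above by a multiple of $\int V^{\gamma+1/2}$ when $\gamma\geq1/2$; see the survey \cite{Frank}. Its best constants are now all known. They are semiclassical for $\gamma\geq3/2$, and they come from potentials with one bound state for smaller $\gamma$. The latter was shown by Hundertmark, Lieb and Thomas \cite{HLT} for $\gamma=1/2$, by Read and Schulz \cite{RS} for $\gamma=1$, and in \cite{OAI} for all $1/2<\gamma<3/2$.

For $0<\gamma<1/2$ the upper bound fails, and its place is taken by the \emph{reverse Lieb--Thirring inequality}
\begin{equation}\label{RLT}
\int V^{\gamma+1/2}\dd x\leq S_\gamma\sum_j\kappa_j^{2\gamma}.
\end{equation}
At $\gamma=1/2$ this goes back to Glaser, Grosse and Martin \cite{GGM} and Schmincke \cite{Sch}, and the best constant is the semiclassical one, $S_{1/2}=4$. For $\gamma<1/2$ the inequality was discovered, in the half-line setting, by Damanik and Remling \cite{DR}. Later lower bounds treat matrix potentials \cite{Weder} and measures \cite{FNR}, or replace $V$ by an effective potential \cite{BFS}. To our knowledge the best constant in \eqref{RLT} has not been found for any $\gamma<1/2$.

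We find it for $0<\gamma\leq1/8$. Following the finite-rank approach of Frank, Gontier and Lewin \cite{FGL} to the direct inequality, we first maximize over potentials with at most $N$ bound states. The eigenfunctions of a maximizer, together with one zero-energy solution, trace a curve on the $N$-dimensional sphere. Sturm's theorem bounds the length of this curve by $\pi N$, and a virial identity turns the bound into an estimate that excludes $N\geq2$.

Restricted to reflectionless potentials, \eqref{RLT} becomes a question about the Korteweg--de Vries (KdV) equation. Pelinovsky et al.\ \cite{Pel} found that the third and fourth moments of the wave field drop when two solitons collide. Slunyaev and Tarasova \cite{ST,TS} observed the same in computations with many solitons, for moments up to the seventh. We prove this for every multi-soliton and every real order $p\geq2$.

Sections \ref{sec:not} and \ref{sec:rev} fix notation and recall standard facts. The results are stated and discussed in Section \ref{sec:main}. Maximizers are constructed in Section \ref{sec:max}, and their spherical curve is studied in Section \ref{sec:curve}. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:sol}. An explicit trial potential is worked out in Section \ref{sec:ex}, and one elementary inequality is left to the Appendix.

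\section{Notation}\label{sec:not}

All functions are real, $\int=\int_\R$, and $\mathrm{B}$ is Euler's beta function. Vectors and matrices are set in boldface. We write
\[
p=\gamma+\tfrac12,\qquad \beta=p(1-p)=\tfrac14-\gamma^2 .
\]
Outside Theorem \ref{thm:sol} and its proof, $0<\gamma<1/2$.

A \emph{potential} is a function $0\leq V\in L^1_{\rm loc}(\R)$. Its form is $\q_V[f]=\int(f'^2-Vf^2)\dd x$, defined on compactly supported $f\in H^1$. The numbers $-\kappa_j^2$ are the negative min-max values of $\q_V$, and $N(V)$ is how many there are. If $\kappa_1=\infty$, then \eqref{RLT} is trivial.

We denote by $S_\gamma$ the best constant in \eqref{RLT}, and by $S_\gamma^{(N)}$ the best constant among potentials with $N(V)\leq N$. Both sides of \eqref{RLT} are multiplied by $\lambda^{2\gamma}$ under $V\mapsto\lambda^2V(\lambda\,\cdot)$. Truncating $V$ and using monotone convergence gives
\begin{equation}\label{sup}
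S_\gamma=\sup_NS_\gamma^{(N)}.
\end{equation}

\section{Review of standard facts}\label{sec:rev}

\subsection{Oscillation theory}
A nontrivial solution of $-u''=Vu$ has at most $N(V)+1$ zeros. If $V\neq0$ it has at least one, since a positive concave function on $\R$ is constant. The form $\q_V$ is nonnegative on functions supported in an interval whose interior contains no zero of $u$. If $g>0$ and $-g''\geq Vg$ on $[L,\infty)$, then Jacobi's factorization gives
\begin{equation}\label{Jac}
\int_L^\infty(f'^2-Vf^2)\dd x\geq-\frac{g'(L)}{g(L)}f(L)^2 .
\end{equation}

If $V\in L^1$, the $-\kappa_j^2$ are simple eigenvalues. The normalized eigenfunctions $\psi_j$ and their derivatives decay exponentially, and we take $\psi_1>0$. Under a perturbation $V+tW$ with $W\in L^1$, the number $\kappa_j^2$ is analytic near $t=0$, with derivative $\int W\psi_j^2$.

\subsection{Two quoted results}
Schmincke's inequality \cite{Sch} states that
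\begin{equation}\label{Sch}
\int V\dd x\leq4\sum_j\kappa_j
\end{equation}
for continuous integrable $V$ that tends to zero at infinity. Crofton's formula (see \cite{EK}) states that a $C^1$ curve $\bn(x)$ on the unit sphere of $\R^{N+1}$ has length equal to $\pi$ times the mean number of zeros of $\mathbf{c}\cdot\bn(x)$, with $\mathbf{c}$ uniformly distributed on that sphere.

\subsection{Multi-solitons}
Fix $\kappa_1>\dots>\kappa_N>0$ and $c_j\neq0$, and let $\mathbf{f}(x)=(c_j\mathrm{e}^{-\kappa_jx})_{j=1}^N$. The binary Darboux transformation of the zero potential gives the \emph{$N$-soliton potential}
\begin{equation}\label{Nsol}
V=2\partial_x^2\log\det(I+\bC),\qquad \bC(x)=\int_x^\infty\mathbf{f}\mathbf{f}^T\dd y ;
\end{equation}
see \cite{KM}, or \cite{Ryb} for this Gram matrix form. Its negative eigenvalues are exactly the $-\kappa_j^2$, and $-V$ is the profile of an $N$-soliton solution of KdV at a fixed time. For $N=1$ it is a translate of $2\kappa^2\operatorname{sech}^2\kappa x$, and then $\int V^p=2^p\mathrm{B}(p,\frac12)\kappa^{2\gamma}$.

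\section{Main theorems}\label{sec:main}

For $f,g\in H^1_{\rm loc}(\R)$ put
\[
\mathcal{A}_\gamma[f,g]=\int\Big[f'^2+g'^2+g^2+(1-p)\Big(\frac{p}{f^2+g^2}\Big)^{p/(1-p)}\Big]\dd x .
\]

\begin{theorem}[General potentials]\label{thm:main}
Let $0<\gamma<1/2$.
\begin{enumerate}
\item The constant $S^{(1)}_\gamma$ is attained by a smooth positive potential, and
\[
S_\gamma^{(1)}=\min\big\{\mathcal{A}_\gamma[f,g]:\ f(x)\to\pm\infty\text{ as }x\to\pm\infty\big\}.
\]
\item If $\gamma\leq1/8$, then $S_\gamma=S_\gamma^{(1)}$. No potential with $2\leq N(V)<\infty$ attains this constant.
\item For all $0<\gamma<1/2$,
\[
\max\Big\{\frac{4^{-\gamma}}{2\gamma},\,2^p\mathrm{B}(p,\tfrac12)\Big\}\leq S^{(1)}_\gamma\leq S_\gamma\leq\min\Big\{\frac{1-2\gamma}{2\gamma}+2\pi\sqrt p,\ \frac{2(1-p)^{p-1}}{\gamma}\Big\}.
\]
In particular, $2\gamma S_\gamma\to1$ as $\gamma\to0$, and $S_\gamma\to4$ as $\gamma\to1/2$.
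\end{enumerate}
\end{theorem}

\begin{theorem}[Reflectionless potentials]\label{thm:sol}
Let $V$ be any $N$-soliton potential. If $0<\gamma\leq1/2$ or $\gamma\geq3/2$, then
\begin{equation}\label{solineq}
\int V^{p}\dd x\leq2^p\mathrm{B}(p,\tfrac12)\sum_{j=1}^N\kappa_j^{2\gamma}.
\end{equation}
If $1/2\leq\gamma\leq3/2$, the opposite inequality holds. The constant is optimal in all cases, since equality holds for $N=1$.
\end{theorem}

We add several remarks.

1. The semiclassical value of the constant in \eqref{RLT} is $2p\,\mathrm{B}(p,\frac12)$. Since $2^p>2p$ for $p<1$, part (3) shows that \eqref{RLT} fails with this value for every $\gamma<1/2$.

2. We have no closed formula for $S_\gamma^{(1)}$. By part (1) it is both a maximum and a minimum, so trial potentials and trial pairs $(f,g)$ enclose it from the two sides.

3. We do not determine $S_\gamma$ for $1/8<\gamma<1/2$. We conjecture that $S_\gamma=S_\gamma^{(1)}$ there too. Theorem \ref{thm:sol} supports this: for every $\gamma<1/2$, one bound state is optimal within the reflectionless class.

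4. The right side of \eqref{solineq} is the sum of the $p$-th moments of the $N$ individual solitons. Hence, for $p\geq2$, the $p$-th moment of a KdV multi-soliton at any time is at most its limit as time tends to $\pm\infty$. This is the statement observed in \cite{Pel,ST,TS}. The cases $p=1,2$, where equality holds, are the classical trace formulas.

\section{Maximizers with finitely many bound states}\label{sec:max}

\begin{lemma}[Localization]\label{lem:loc}
Let $V\neq0$, $N(V)\leq N$ and $\kappa_1\leq1$. Let $Z$ be the zero set of a nontrivial solution of $-u''=Vu$. Then $\int_JV\leq5$ for every interval $J$ of length one, and
\[
\int_{\operatorname{dist}(x,Z)>L}(V+V^p)\dd x\leq C_{N,\gamma}L^{-2\gamma},\qquad L\geq1 .
\]
In particular $V\in L^1$ and $S_\gamma^{(N)}<\infty$.
\end{lemma}

\begin{proof}
The first claim follows from $\q_V[f]\geq-\int f^2$, with $f$ equal to $1$ on $J$ and falling linearly to $0$ over unit distance.

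Suppose $\operatorname{dist}(x,Z)>D$. A similar function supported in $[x-D,x+D]$ satisfies $\q_V[f]\geq0$ and gives $\int_{x-D/2}^{x+D/2}V\leq4/D$. By H\"older's inequality, the integral of $V^p$ over this interval is at most $4^pD^{-2\gamma}$. The set $\{D<\operatorname{dist}(x,Z)\leq2D\}$ is covered by $6(N+1)$ such intervals. Now sum over $D=2^kL$, $k\geq0$.
\end{proof}

\begin{proposition}[Existence]\label{prop:ex}
Each $S_\gamma^{(N)}$ is attained by a nonzero potential.
\end{proposition}

\begin{proof}
Take a maximizing sequence $V_n$ with $\kappa_1(V_n)=1$, and sets $Z_n$ as in Lemma \ref{lem:loc}. After passing to a subsequence we may assume the following.
\begin{itemize}
\item $\sum_j\kappa_j(V_n)^{2\gamma}\to\sigma\in[1,N]$.
\item There are centers $y_n^1,\dots,y_n^l$, whose mutual distances tend to infinity, such that $Z_n$ stays within a bounded distance of the set of centers.
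\item For each $i$, the measures $V_n(x+y_n^i)\dd x$ converge vaguely to a measure $\mu_i$.
\end{itemize}
Let $W_i$ be the density of the absolutely continuous part of $\mu_i$.

Let $\omega_\delta$ be a mollifier supported in $[-\delta,\delta]$. By concavity $\omega_\delta*V_n^p\leq(\omega_\delta*V_n)^p$, so
\[
\limsup_n\int_{-L}^LV_n(x+y_n^i)^p\dd x\leq\int_{-L-\delta}^{L+\delta}(\omega_\delta*\mu_i)^p\dd x .
\]
As $\delta\to0$ the last integrand tends to $W_i^p$ a.e. It is locally bounded in $L^{1/p}$, hence uniformly integrable, so the integral tends to $\int_{-L}^LW_i^p$. Lemma \ref{lem:loc} now gives $S^{(N)}_\gamma\sigma\leq\sum_i\int W_i^p$.

Next, take finite-dimensional spaces of test functions for the forms $\q_{W_i}$ and translate them by $y_n^i$. For large $n$, spaces with different $i$ have disjoint supports. On the $i$-th space, $\q_{V_n}$ converges to a form that is at most $\q_{W_i}$. By the min-max principle, the $j$-th largest of all the numbers $\kappa_k(W_i)$ is at most $\liminf_n\kappa_j(V_n)$. Thus $N(W_i)\leq N$ and $\sum_{i,k}\kappa_k(W_i)^{2\gamma}\leq\sigma$, whence
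\[
S^{(N)}_\gamma\sigma\leq\sum_i\int W_i^p\dd x\leq S^{(N)}_\gamma\sum_{i,k}\kappa_k(W_i)^{2\gamma}\leq S^{(N)}_\gamma\sigma .
\]
So some $W_i$ is nonzero, and every nonzero $W_i$ attains $S^{(N)}_\gamma$.
\end{proof}

Call $V$ an \emph{$N$-maximizer} if $N(V)=N$ and $V$ attains $S_\gamma^{(N)}$. The potential in Proposition \ref{prop:ex} is an $N'$-maximizer for some $1\leq N'\leq N$, and then $S_\gamma^{(N)}=S_\gamma^{(N')}$.

\begin{proposition}[Euler--Lagrange equation]\label{prop:EL}
Let $V$ be an $N$-maximizer. Put $a=\gamma S_\gamma^{(N)}$ and $u_j=\sqrt a\,\kappa_j^{\gamma-1}\psi_j$ for $1\leq j\leq N$. There is a solution $u_0$ of $-u_0''=Vu_0$ with exactly $N$ zeros such that $\bu=(u_0,\dots,u_N)$ satisfies
\begin{align}
|\bu|^2&=pV^{p-1},\label{EL}\\
|\bu'|^2&=E+(1-p)V^p,\qquad E:=\sum_{j=1}^N\kappa_j^2u_j^2 .\label{energy}
\end{align}
Moreover, $V$ is smooth and positive and tends to zero at $\pm\infty$.
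\end{proposition}

\begin{proof}
\emph{Step 1: the constraint.} Take $L$ so large that $V\not\equiv0$ on $[-L,L]$ and that $(-L+1,L-1)$ contains the set $Z$ of Lemma \ref{lem:loc}. Define
\[
b_\pm=\inf\Big\{\int_{\pm x>L}(f'^2-Vf^2)\dd x:\ f\in H^1\text{ compactly supported},\ f(\pm L)=1\Big\}.
\]
These numbers are finite. Indeed, $f$ can be continued linearly so as to vanish at $\pm(L-1)$, and $\q_V\geq0$ beyond those points.

Let $\widetilde V=V$ outside $[-L,L]$. Then $N(\widetilde V)$ equals the number of negative eigenvalues of the regular Sturm--Liouville problem with form
\[
\int_{-L}^L(f'^2-\widetilde Vf^2)\dd x+b_+f(L)^2+b_-f(-L)^2 .
\]
One inequality follows by restricting test functions to $[-L,L]$, the other by extending them with near minimizers for $b_\pm$. So $N(\widetilde V)\leq N$ if and only if the $(N+1)$-st eigenvalue $\lambda(\widetilde V)$ of this problem is nonnegative. This eigenvalue is simple. Its derivative at $V$ in a direction $W$ is $-\int W\phi^2$, where the normalized eigenfunction $\phi$ has exactly $N$ zeros.

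\emph{Step 2: variations.} The functional
\[
F(\widetilde V)=\int\widetilde V^p\dd x-S_\gamma^{(N)}\sum_{j\leq N}\kappa_j(\widetilde V)^{2\gamma}
\]
vanishes at $V$. It is nonpositive whenever $\widetilde V\geq0$ and $\lambda(\widetilde V)\geq0$.

Suppose $V=0$ on a set $X\subset[-L,L]$ of positive measure. Take $W=\chi_X-CV\chi_{[-L,L]}$ with $C$ so large that $\int W\phi^2<0$. For small $t>0$ the potential $V+tW$ is admissible, and $F(V+tW)=|X|t^p+O(t)>0$. This is impossible, so $V>0$ a.e.

Now let $W=hV$ with $h$ bounded and supported in $[-L,L]$. The derivative of $F$ in this direction is $\int hVD$, where $D=pV^{p-1}-\sum_{j\geq1}u_j^2$. It is nonpositive whenever $\int hV\phi^2<0$, and it vanishes for all $h$ if $\lambda(V)>0$. Hence $D=\mu\phi^2$ on $[-L,L]$, where $\mu\geq0$, and $\mu=0$ if $\lambda(V)>0$.

We cannot have $D=0$ on the whole line, since this would force $V\to\infty$ at infinity. So for all large $L$ we have $\mu>0$ and $\lambda(V)=0$. The functions $\sqrt\mu\,\phi$ for different $L$ agree up to sign. They define a solution $u_0$ on $\R$ with $N$ zeros, for which \eqref{EL} holds and
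\begin{equation}\label{bc}
u_0'(L)=-b_+u_0(L)\quad\text{for all large }L .
\end{equation}
Since $u_1>0$, equation \eqref{EL} and the equations for the $u_j$ show that $V$ is smooth and positive.

\emph{Step 3: the first integral.} Put $c=|\bu'|^2-E-(1-p)V^p$. Then
\[
c'=-V(|\bu|^2)'-(1-p)pV^{p-1}V',
\]
which vanishes by \eqref{EL}. Outside a compact set $|u_0|$ is positive and concave, so $u_0'^2$ has limits at $\pm\infty$. Since $V^p\in L^1$, both limits equal $c$, and $V\to0$.

Suppose $c>0$. Then $|u_0|\sim\sqrt c\,x$ at $+\infty$, and \eqref{EL} gives $V=O(x^{-4})$. So $g=1-1/x$ satisfies $-g''\geq Vg$ for large $x$. By \eqref{Jac} and \eqref{bc}, $u_0'(L)/u_0(L)\leq1/(L^2-L)$. This contradicts $u_0'(L)/u_0(L)\sim1/L$. Hence $c=0$.
\end{proof}

\section{The spherical curve of a maximizer}\label{sec:curve}

Let $V$ be an $N$-maximizer, and put $\kappa_0=0$ and $\bn=\bu/|\bu|$.

\begin{lemma}[Length]\label{lem:len}
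$\int|\bn'|\dd x\leq\pi N$.
\end{lemma}

\begin{proof}
By Crofton's formula it suffices to show that $f=\sum_{j=0}^Nc_ju_j$ has at most $N$ zeros when $c_0\neq0$. This is a version of Sturm's theorem on linear combinations of eigenfunctions, and we adapt Liouville's proof (see \cite{BH}).

Put $Tf=\sum_jc_j(1-\kappa_j^2/\kappa_1^2)u_j$. The Wronskian $w=\psi_1f'-\psi_1'f=\psi_1^2(f/\psi_1)'$ satisfies $w'=-\kappa_1^2\psi_1Tf$. It vanishes at $\pm\infty$, since $f$ and $f'$ grow at most linearly. If $f$ has $k$ distinct zeros, then by Rolle's theorem $w$ has at least $k-1$ zeros and $Tf$ has at least $k$. The same then holds for every $T^lf$.

As $l\to\infty$, the difference $T^lf-c_0u_0$ and its derivative tend to zero uniformly on $\R$. The $N$ zeros of $u_0$ are simple, and $|u_0|\to\infty$ at infinity by \eqref{EL}. So $T^lf$ has exactly $N$ zeros for large $l$, and $k\leq N$.
\end{proof}

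We introduce the local length scale $R=V^{-1/2}$ and the dimensionless quantities
\[
m=\sqrt\beta\,R',\qquad z=1-m^2,\qquad \eta=E/V^p=pR^2\sum_j\kappa_j^2n_j^2 .
\]
Here we used \eqref{EL} in the form $|\bu|^2=pR^{1-2\gamma}$.

\begin{lemma}[Two identities]\label{lem:id}
We have $0\leq z\leq1$ and
\begin{align}
pR^2|\bn'|^2&=\eta+(1-p)z,\label{id1}\\
\sqrt\beta\,Rm'&=2(\eta-\gamma z).\label{id2}
\end{align}
\end{lemma}

\begin{proof}
We have $|\bu'|^2=|\bu|^2\big((1-p)^2R'^2/R^2+|\bn'|^2\big)$ and $|\bu|^2=pR^2V^p$. Inserting this in \eqref{energy} gives \eqref{id1}.

By the equations for the $u_j$, together with \eqref{EL} and \eqref{energy},
\[
\tfrac12(|\bu|^2)''=|\bu'|^2+E-V|\bu|^2=2V^p(\eta-\gamma).
\]
On the other hand, $\frac12(pR^{1-2\gamma})''=V^p(\beta RR''-2\gamma m^2)$. Comparing the two gives \eqref{id2}.

Finally, $\eta\to0$ at $\pm\infty$, because $E$ decays exponentially while $V^{-p}$ grows at most polynomially. Suppose $m(x_0)>1$. By \eqref{id2}, $m$ is increasing on $[x_0,\infty)$. Then \eqref{id1} gives $\eta\geq(1-p)(m(x_0)^2-1)$ there, a contradiction. The case $m(x_0)<-1$ is excluded in the same way on $(-\infty,x_0]$.
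\end{proof}

\begin{proposition}[Counting bound states]\label{prop:count}
Suppose that $A_1,A_2\geq0$ satisfy
\begin{equation}\label{pt}
p^\gamma\eta^{1-\gamma}\leq A_1(\eta-\gamma z)+A_2\sqrt{\eta+(1-p)z}\qquad\text{for all }\eta\geq0,\ 0\leq z\leq1 .
\end{equation}
If an $N$-maximizer exists, then
\[
\gamma S_\gamma^{(N)}\leq\frac{A_1\sqrt\beta}{N}+\pi A_2\sqrt p .
\]
\end{proposition}

\begin{proof}
Each $\psi_j$ has norm one. By Jensen's inequality with the weights $n_j^2$,
\[
aN=\int|\bu|^2\sum_j\kappa_j^{2-2\gamma}n_j^2\dd x\leq\int|\bu|^2\Big(\sum_j\kappa_j^2n_j^2\Big)^{1-\gamma}\dd x=\int p^\gamma\eta^{1-\gamma}\frac{\mathrm{d}x}{R}.
\]
By \eqref{pt} and Lemma \ref{lem:id},
\[
p^\gamma\eta^{1-\gamma}/R\leq\tfrac12A_1\sqrt\beta\,m'+A_2\sqrt p\,|\bn'| .
\]
Integrate over a bounded interval and use $|m|\leq1$ and Lemma \ref{lem:len}. Letting the interval exhaust $\R$, we get $aN\leq A_1\sqrt\beta+A_2\sqrt p\,\pi N$.
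\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now prove Theorem \ref{thm:main}. By \eqref{sup} and Proposition \ref{prop:ex}, upper bounds on $S_\gamma$ need only be proved for those $S_\gamma^{(N)}$ for which an $N$-maximizer exists.

\subsection{Part (1)}
Attainment and smoothness follow from Propositions \ref{prop:ex} and \ref{prop:EL}. Let $V$ be a $1$-maximizer with $\kappa_1=1$, so that $\int V^p=S_\gamma^{(1)}$. Let $(f,g)$ be an admissible pair with $\mathcal{A}_\gamma[f,g]<\infty$. Then $f'\in L^2$, so $f=o(|x|^{1/2})$.

We center $f$ as in Hersch's argument \cite{Hersch}. The continuous function $y\mapsto\int f(x+y)\psi_1(x)\dd x$ tends to $\pm\infty$ as $y\to\pm\infty$. After translating the pair we may therefore assume that $\int f\psi_1=0$.

Since $N(V)=1$, we have $\q_V[h]\geq-(\int h\psi_1)^2$ for all $h\in H^1$. Take $h=g$. Then take $h=f\chi(\cdot/L)$, with a smooth cutoff $\chi$, and let $L\to\infty$. This gives
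\[
\int Vg^2\leq\int(g'^2+g^2),\qquad\int Vf^2\leq\int f'^2 .
\]
Young's inequality $V^p\leq V\rho+(1-p)(p/\rho)^{p/(1-p)}$ with $\rho=f^2+g^2$ now yields $S^{(1)}_\gamma\leq\mathcal{A}_\gamma[f,g]$.

The pair $(u_0,u_1)$ is admissible for a suitable sign of $u_0$, because $u_0$ has one simple zero and $|u_0|\to\infty$. By \eqref{EL} and \eqref{energy},
\[
\mathcal{A}_\gamma[u_0,u_1]=2\int E\dd x+2(1-p)\int V^p\dd x=(2\gamma+2-2p)S_\gamma^{(1)}=S_\gamma^{(1)} .
\]

\subsection{Part (2)}
Let $\gamma\leq1/8$, and suppose that an $N$-maximizer with $N\geq2$ exists. By Lemma \ref{lem:app}, inequality \eqref{pt} holds with $A_1=1-\gamma$ and $A_2=7\gamma/4$. Since $\sqrt\beta\leq\frac12-\gamma^2$, Proposition \ref{prop:count} gives
\[
S_\gamma^{(N)}-\frac1{4\gamma}\leq-\frac14-\frac{\gamma(1-\gamma)}2+\frac{7\pi}4\sqrt{\gamma+\tfrac12}\,.
\]
The right side increases with $\gamma$ and equals $4.041\ldots$ at $\gamma=1/8$. But Lemma \ref{lem:trial} shows that
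\[
S_\gamma^{(N)}\geq S_\gamma^{(1)}>\frac1{4\gamma}+4.05 .
\]
So there is no $N$-maximizer with $N\geq2$. Hence $S_\gamma^{(N)}=S_\gamma^{(1)}$ for every $N$, and both assertions follow.

\subsection{Part (3)}
The two lower bounds come from Lemma \ref{lem:trial} and from the one-soliton potential.

For the first upper bound, note that $p^\gamma\eta^{1-\gamma}\leq(1-2\gamma)\eta+2\gamma\sqrt{p\eta}$ by the arithmetic-geometric mean inequality. Also $(1-2\gamma)\gamma z=2\gamma(1-p)z$, and by the Cauchy--Schwarz inequality
\[
\sqrt{p\eta}+(1-p)z\leq\sqrt p\sqrt\eta+\sqrt{1-p}\sqrt{(1-p)z}\leq\sqrt{\eta+(1-p)z}\,.
\]
So \eqref{pt} holds with $A_1=1-2\gamma$ and $A_2=2\gamma$. Now apply Proposition \ref{prop:count}, using $\sqrt\beta\leq1/2$.

For the second upper bound, multiply \eqref{id2} by $V=R^{-2}$ and integrate by parts. With \eqref{Sch} this gives
\begin{equation}\label{w1}
2a\sum_j\kappa_j^{2\gamma}Y_j=2\int\eta V=\int(m^2+2\gamma z)V\leq4\sum_j\kappa_j,\qquad Y_j:=\int V^{1-p}\psi_j^2 .
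\end{equation}
Apply the identity $\q_V[h\psi_j]+\kappa_j^2\int h^2\psi_j^2=\int h'^2\psi_j^2$ with $h=R^p$. Since $|m|\leq1$, we have $h'^2\leq\frac p{1-p}V^{1-p}$. Therefore
\[
\kappa_j^2\int V^{-p}\psi_j^2\leq\int(Vh^2+h'^2)\psi_j^2\leq\frac{Y_j}{1-p}.
\]
By Jensen's inequality $\int V^{-p}\psi_j^2\geq Y_j^{-p/(1-p)}$, so $Y_j\geq((1-p)\kappa_j^2)^{1-p}$. Since $2\gamma+2-2p=1$, inequality \eqref{w1} gives $a\leq2(1-p)^{p-1}$. The theorem is proved.

\section{Reflectionless potentials}\label{sec:sol}

In this section we prove Theorem \ref{thm:sol}. The proof differentiates a function of a monotone matrix path. Arguments of that kind underlie the recent work \cite{RS,OAI} on the direct inequality. We recall the pencil $s^2-2s\bB+\bK^2$ from \cite{OAI} and claim no novelty for that device.

\subsection{A conservation law}
In the notation of \eqref{Nsol}, let $\bK=\operatorname{diag}(\kappa_j)$ and
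\[
\bP=(I+\bC)^{-1},\qquad\bB=\bK-2\bK^{1/2}\bP\bK^{1/2},\qquad\mathbf{v}=\sqrt2\,\bK^{1/2}\bP\mathbf{f}.
\]
We have $-\bC'=\mathbf{f}\mathbf{f}^T=\bK\bC+\bC\bK$. Hence
\[
\bP'=\bP\mathbf{f}\mathbf{f}^T\bP=\bP\bK+\bK\bP-2\bP\bK\bP,\qquad(\log\det(I+\bC))'=-2\operatorname{tr}\bK(I-\bP).
\]
It follows that
\[
-\bB'=\bK^2-\bB^2=\mathbf{v}\mathbf{v}^T,\qquad t:=|\mathbf{v}|^2=V/2 .
\]
The matrix $\bP$ increases from $0$ to $I$, so $\bB(\mp\infty)=\pm\bK$. In particular $0<t\leq\kappa_1^2$, $\|\bB\|\leq\kappa_1$ and $\int t\dd x<\infty$.

Let $\nu$ be the spectral measure of $\bB(x)$ for the unit vector $\mathbf{v}/|\mathbf{v}|$. For $\lambda>0$ and $s\in\R$ put
\[
G_0(s)=\frac1{\lambda+s^2},\qquad G(s)=\int G_0(s-b)\dd\nu(b),
\]
\[
g=\int\frac{G\dd s}{1+tG},\qquad g_0(t)=\int\frac{G_0\dd s}{1+tG_0}=\frac\pi{\sqrt{\lambda+t}} .
\]
The matrix $\mathbf{M}=\lambda+s^2-2s\bB+\bK^2$ equals $\lambda+(s-\bB)^2+\mathbf{v}\mathbf{v}^T$, so it is positive definite. By the rank-one resolvent formula,
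\[
\partial_x\log\det\mathbf{M}=2s\,\mathbf{v}^T\mathbf{M}^{-1}\mathbf{v}=\frac{2s\,tG}{1+tG}.
\]
Integrating in $x$ and then in $s$ gives
\[
\int tg\dd x=\sum_j\int\log\frac{\lambda+(s+\kappa_j)^2}{\lambda+(s-\kappa_j)^2}\,\frac{\mathrm{d}s}{2s}.
\]
The right side is additive in $j$. For one soliton $\nu$ is a point mass, and then $g=g_0(t)$. So, with $t_j=\kappa_j^2\operatorname{sech}^2\kappa_jx$,
\begin{equation}\label{cons}
\sum_j\int t_jg_0(t_j)\dd x-\int tg_0(t)\dd x=\int t\,\big(g-g_0(t)\big)\dd x .
\end{equation}

\subsection{Extracting the moments}
Put $\alpha=p-1$ and $\Delta=\sum_j\int t_j^p-\int t^p$. We must show that $\Delta\geq0$ for $-1/2<\alpha<0$ and for $\alpha>1$, and that $\Delta\leq0$ for $0<\alpha<1$. By continuity we may assume that $\alpha$ is not an integer. Jensen's inequality gives
\begin{equation}\label{Jen}
\int\varphi(G)\dd s\leq\int\varphi(G_0)\dd s
\end{equation}
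for convex $\varphi\geq0$, and the opposite inequality for concave $\varphi\geq0$. In particular $g\geq g_0(t)$.

If $-1/2<\alpha<0$, then $\int_0^\infty\lambda^{\alpha-1/2}g_0(t)\dd\lambda$ is a positive multiple of $t^\alpha$. So \eqref{cons} gives $\Delta\geq0$.

Now let $n<\alpha<n+1$ with $n\geq0$. By Feynman's parameter formula, there is a constant $d_k>0$ such that
\begin{equation}\label{Fey}
\int G^{k+1}\dd s=d_k\,\mathbb{E}\,(\lambda+\sigma_k^2)^{-k-1/2},\qquad\int G_0^{k+1}\dd s=d_k\lambda^{-k-1/2}.
\end{equation}
Here $\sigma_k^2$ is the variance of the measure $\sum_{i=0}^kw_i\delta_{b_i}$, where the $b_i$ are independent with law $\nu$ and $(w_i)$ is uniformly distributed on the simplex.

Thus, for large $\lambda$, both $g$ and $g_0(t)$ have expansions in the powers $\lambda^{-l-1/2}$, $l\geq0$, which converge uniformly in $x$. For a function of $\lambda>0$ with such an expansion, let $\mathcal{R}$ subtract the terms with $l\leq n$ and multiply the result by $(-1)^{n+1}$. By Taylor's theorem and scaling,
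\[
\mathcal{R}g_0(t)\geq0,\qquad\int_0^\infty\lambda^{\alpha-1/2}\,\mathcal{R}g_0(t)\dd\lambda=C_\alpha t^\alpha,\qquad0<C_\alpha<\infty .
\]
Applying $\mathcal{R}$ to \eqref{cons} and integrating, we get
\[
C_\alpha\Delta=\int_0^\infty\lambda^{\alpha-1/2}\int t\,\mathcal{R}\big(g-g_0(t)\big)\dd x\dd\lambda .
\]
If $n=0$, then $\mathcal{R}(g-g_0)=g_0-g\leq0$, and so $\Delta\leq0$.

If $n\geq1$, let $\varphi(y)=y^{n+1}/(1+ty)$, which is convex on $[0,\infty)$. Then
\[
g-g_0=\sum_{k=1}^{n-1}(-t)^k\int(G^{k+1}-G_0^{k+1})\dd s+(-t)^n\int\big(\varphi(G)-\varphi(G_0)\big)\dd s .
\]
Consider the $k$-th term of the sum. By \eqref{Fey}, the operator $\mathcal{R}$ replaces its integral by $(-1)^{n+1}d_k$ times the mean Taylor remainder of $(\lambda+\sigma_k^2)^{-k-1/2}$ beyond order $n-k$ in $\sigma_k^2$. That remainder has sign $(-1)^{n-k+1}$, so the term contributes a nonnegative amount.

The last term is $O(\lambda^{-n-3/2})$ by \eqref{Fey}. Hence $\mathcal{R}$ turns it into $t^n\int(\varphi(G_0)-\varphi(G))\dd s$, which is nonnegative by \eqref{Jen}. So $\Delta\geq0$, and Theorem \ref{thm:sol} is proved.

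\section{An example}\label{sec:ex}

\begin{lemma}[A trial potential]\label{lem:trial}
For $0<\gamma<1/2$ we have $S_\gamma^{(1)}\geq4^{-\gamma}/(2\gamma)$. For $0<\gamma\leq1/8$ we have $S_\gamma^{(1)}>\frac1{4\gamma}+4.05$.
\end{lemma}

\begin{proof}
Let $y=\sqrt{1+4x^2}$ and $V=y^{-2}+2y^{-3}$. From $y'^2=4-4y^{-2}$ and $y''=4y^{-3}$ one checks two facts. First, $\mathrm{e}^{-y/2}$ is an eigenfunction with eigenvalue $-1$. Second, $\operatorname{sgn}(x)\sqrt{y-1}$ solves $-u''=Vu$. By the second fact, $\q_V[f]\geq0$ whenever $f(0)=0$. Hence $N(V)=1$, $\kappa_1=1$, and $S_\gamma^{(1)}\geq I(\gamma):=\int V^p$.

With $t=2/(1+y)$ we have $V=t^2(2+t)(2-t)^{-3}$ and
\[
I(\gamma)=\int_0^1V^\gamma\sqrt{\frac{2+t}{2-t}}\,\frac{\mathrm{d}t}{t\sqrt{1-t}}=4^{-\gamma}\int_0^1\frac{t^{2\gamma-1}}{\sqrt{1-t}}\,\frac{(1+t/2)^{p}}{(1-t/2)^{3p-1}}\dd t .
\]
The first claim follows from the last expression.

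Let $\gamma=1/8$, and write the last fraction as $h(t)=\sum h_kt^k$. From $(4-t^2)h'=(3+t/4)h$ we get $4(k+1)h_{k+1}=3h_k+(k-\frac34)h_{k-1}$. So all $h_k$ are positive. The first six of them, and the ratios $r_k=\mathrm{B}(k+\frac14,\frac12)/\mathrm{B}(\frac14,\frac12)$, are
\[
h_k=1,\ \tfrac34,\ \tfrac5{16},\ \tfrac5{32},\ \tfrac{75}{1024},\ \tfrac{149}{4096},\qquad r_k=1,\ \tfrac13,\ \tfrac5{21},\ \tfrac{15}{77},\ \tfrac{13}{77},\ \tfrac{221}{1463}.
\]
Thus $\sum h_kr_k>1.3727$. Since $2^{-1/4}>0.8408$ and $\mathrm{B}(\frac14,\frac12)>5.244$, we get $I(1/8)>6.05$.

In the first expression for $I(\gamma)$, the weight multiplying $V^\gamma$ is at least $(1+t/2)^2/t\geq1/t+1$. As a function of $t$, $V$ increases from $0$ to $3$, and
\[
\frac1{4V}\frac{\mathrm{d}V}{\mathrm{d}t}=\frac1{2t}+\frac1{4(2+t)}+\frac3{4(2-t)}\leq\frac1t+1 .
\]
Since $\frac1{4\gamma}=\int_0^1V^\gamma\frac{\mathrm{d}V}{4V}$, the function $J(\gamma)=I(\gamma)-\frac1{4\gamma}$ is the integral of $V^\gamma$ against a positive measure. It is therefore convex on $(0,1/2]$. Now $J(1/2)=(3+\pi)/2<4.05<J(1/8)$, so $J(\gamma)\geq J(1/8)$ for $\gamma\leq1/8$.
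\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:app}
If $0<\gamma\leq1/8$, then \eqref{pt} holds with $A_1=1-\gamma$ and $A_2=7\gamma/4$.
\end{lemma}

\begin{proof}
Put $\eta=p\tau$. The quantity $(\tau^{1-\gamma}-(1-\gamma)\tau)/\gamma$ is nondecreasing in $\gamma$. So it is at most $H(\tau)=8\tau^{7/8}-7\tau$, and $H\leq1$. It suffices to prove
\[
pH(\tau)+(1-\gamma)z\leq\tfrac74\sqrt{p\tau+(1-p)z}\,.
\]
The right side is concave in $z$, so we need only check $z=0$ and $z=1$.

For $z=0$ the inequality follows from $\max_\tau H(\tau)/\sqrt\tau=2(6/7)^3<7/4$.

For $z=1$ it reads $\frac32-p(1-H)\leq\frac74\sqrt{1-p+p\tau}$, which is clear for $\tau\geq1$. Let $\tau\leq1$. The left side is affine in $p$, the right side is concave in $p$, and the inequality holds at $p=0$. So it is enough to take $p=5/8$, where it becomes
\begin{equation}\label{last}
2(7+5H)^2\leq49(3+5\tau).
\end{equation}
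For $s\geq0$ we have $H(\tau)\leq s\tau+(7/(7+s))^7$. We use $H\leq1.5\tau+0.258$ on $[0,0.27]$ and $H\leq\tau+0.393$ on $[0.27,1]$. After this substitution the left side of \eqref{last} is convex on each interval. At $\tau=0$, $0.27$, $1$ it is below $138$, $212.9$, $391$, while the right side equals $147$, $213.15$, $392$.
\end{proof}

\end{document}
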